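\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\K}{\mathbb K}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Sb}{\mathbb S}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PSU}{\mathbf{PSU}}
\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\GU}{\mathbf{GU}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hur}{\operatorname{Hur}}
\newcommand{\trid}{\triangleright}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
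\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-splitting conjugacy classes]
{Non-splitting conjugacy classes in finite groups.\\
Elements of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a conjugacy class of a finite group meets every subgroup in at most
one conjugacy class if and only if no two distinct elements of the class commute.
This characterizes the non-splitting property of Ellenberg, Venkatesh and
Westerland, and shows that finite superfaithful quandles are superconnected.
We list the automorphisms of finite simple groups with this property and deduce
the classification of the finite simple superconnected quandles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

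Let $\Oc$ be a conjugacy class of a finite group $G$. It is called
\emph{non-splitting} if, for every subgroup $H$, the set $\Oc\cap H$ is empty or is a
single conjugacy class of $H$. Ellenberg, Venkatesh and Westerland introduced this
condition, for classes generating $G$, as the hypothesis of their homological
stability theorem for Hurwitz spaces \cite{EVW}. In terms of racks, it says that
every subrack of $\Oc$ is indecomposable; such racks are called
\emph{superconnected} \cite{B1}.

We address the problem of determining the non-splitting classes. Taking $H$
abelian, one sees that their elements are \emph{isolated}, that is, they commute with
none of their other conjugates. Our main result is the converse.

\begin{theorem}\label{th:main}
Any two isolated elements of a finite group have conjugates that commute.
Consequently, a conjugacy class is non-splitting if and only if no two distinct
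elements of it commute.
\end{theorem}

The classes in question can then be recognized along a chief series, see
Corollary \ref{cor:chief}. The non-abelian factors are governed by the next result.
An automorphism $\theta$ of a group $L$ is \emph{isolated on} $L$ if it is an isolated
element of $L\rtimes\langle\theta\rangle$.

\begin{theorem}\label{th:simple}
Let $L$ be a finite non-abelian simple group and $1\ne\theta\in\Aut L$. Then $\theta$
is isolated on $L$ if and only if $L$ is of Lie type and one of the following holds.
\begin{enumerate}
\item[(a)] $\theta$ is a field automorphism of order prime to $|C_L(\theta)|$.
\item[(b)] $\theta$ is conjugate in $\Aut L$ to $g\varphi$, where $L$, $m>1$ and $g$
are as in Table I, and $\varphi$ is a field automorphism of order $m$.
\end{enumerate}
\end{theorem}

\begin{gather}\tag*{Table I}
\begin{tabular}{|c|c|c|}
\hline $L$ & $m$ & $g$\\
\hline\hline
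$\PSL_2(2^m)$ & odd & of order $2$ in $\PSL_2(2)$\\ \hline
$\PSL_2(3^m)$ & prime to $6$ & of order $3$ in $\PSL_2(3)$\\ \hline
${}^2B_2(2^m)$ & odd & of order $2$ or $4$ in ${}^2B_2(2)$\\ \hline
${}^2G_2(3^m)$ & prime to $6$ & of order $6$ in ${}^2G_2(3)$\\ \hline
$\PSU_3(2^m)$ & odd, $9\nmid m$ & $(1+e_{13})\diag(1,\delta,1)$, \ $\delta^{2^m+1}=1$\\
\hline
\end{tabular}
\end{gather}

In the last row the hermitian form is antidiagonal, and $\varphi$ raises the matrix
entries to a power $4^j$ with $j$ prime to $m$.

For elements of prime power order, the equivalence in Theorem \ref{th:main} is a
consequence of Sylow's theorem, and the isolated elements are described by
Glauberman's $Z^*$-theorem \cite{Gl} and its analogue for odd primes \cite{Ar,GR}.
This accounts for the case of involutions recorded in \cite[\S3]{EVW}. Bonatto
studied superconnected quandles in \cite{B1,B2}; he treats involutory quandles
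and classes of elements of prime power order, and constructs simple examples.
Stein \cite{Ste} proved that the classes which are latin quandles, a stronger
condition, generate solvable groups. If two isolated elements have solvable
centralizers, then they are central in Carter subgroups, so the first claim of
Theorem \ref{th:main} follows for them from the conjugacy theorems of Carter and
Vdovin \cite{C,V}; we do not use this. As far as we know, both the equivalence and
the classification were open for elements of arbitrary order. They do not reduce to
prime powers. For instance, Table I contains an isolated element of order $6$ in
$\Aut\PSL_2(8)$, and neither its square nor its cube is isolated.

The method comes from the work of Andruskiewitsch, Carnovale and Garc\'ia on
Nichols algebras \cite{ACG}. They prove that a unipotent class is of type D by
moving an element with a torus, so that the class splits in a small solvable
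subgroup, and they transport such splittings from Levi quotients to the whole
group. We apply this scheme to arbitrary automorphisms, letting also the Weyl group
do the moving. The link with our problem is Corollary \ref{cor:solvable}: a splitting
in a solvable subgroup already forces a commuting pair. The proofs rely on the
classification of the finite simple groups and, for the sporadic ones, on the
published lists of classes of type D \cite{AFGV,FV}.

\subsection*{Notation}
Groups written in italics are finite, except for the groups of endomorphisms in
Section \ref{sec:lie}. We set $x^g=g^{-1}xg$ and $x^G=\{x^g:g\in G\}$. The fixed
points of an automorphism $\theta$ of $K$ form the subgroup $K^\theta$. For a prime
$r$, we write $x=x_rx_{r'}$ for the decomposition of an element of finite order into
its $r$-part and its $r'$-part, $m_r$ for the $r$-part of an integer $m$, and
$O_{r'}(K)$ for the largest normal $r'$-subgroup of $K$.

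\section{Preliminaries on racks and groups}\label{sec:groups}

\subsection{Splitting criteria}
A \emph{quandle} is a set with an operation $\trid$ such that each map
$\phi_x=x\trid\underline{\ \ }$ is an automorphism fixing $x$. Conjugacy classes are
quandles, with $x\trid y=xyx^{-1}$. A class is \emph{of type D} if it contains
elements $r,s$ with $(rs)^2\ne(sr)^2$ that are not conjugate in $\langle r,s\rangle$,
see \cite{ACG,AFGV}. Only the last condition will matter here.

Let $x$ normalize a subgroup $K$ and induce the automorphism $\theta$ on it. Since
$x^k=k^{-1}\theta(k)\,x$ for $k\in K$, we have:

\smallbreak\noindent$\circ$ $\theta$ is isolated on $K$ if and only if the only element of
the form $k^{-1}\theta(k)$ in $K^\theta$ is $1$.

\smallbreak\noindent$\circ$ This happens if and only if $x$ commutes with no other
$K$-conjugate of $x$.

\smallbreak\noindent$\circ$ If $\theta$ is isolated on $K$, then it is isolated on every
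$\theta$-stable subgroup.

\begin{definition}
A group is \emph{good} if any two of its isolated elements have conjugates that
commute.
\end{definition}

\begin{remark}\label{rem:good}
If $x$ is isolated in $G$ and $H$ is a good subgroup, then $x^G\cap H$ contains at
most one $H$-class. Indeed, its elements are isolated in $H$, and two of them commute
only if they are equal.
\end{remark}

\begin{lemma}\label{lem:minimal}
Assume that all proper subquotients of $G$ are good, and that $x,y\in G$ are isolated
elements without commuting conjugates. Then no proper subgroup meets both $x^G$ and
$y^G$, and the minimal normal subgroups of $G$ are non-abelian.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that $N$ is an abelian minimal normal subgroup.

Assume that $G/N$ is not abelian. If $x^g$ commutes with $x$ modulo $N$, then
$H=\langle x,x^g\rangle N$ is proper. By Remark \ref{rem:good}, $x$ and $x^g$ are
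conjugate in $H$, hence congruent modulo $N$. So $xN$ is isolated in $G/N$, and so is
$yN$. As $G/N$ is good, we may assume that $x$ and $y$ commute modulo $N$. Then
$\langle x,y\rangle N$ is proper, against the first claim.

Thus $G/N$ is abelian. If $x$ centralizes $N$, then it commutes with
$x^G\subseteq xN$, so it is central; this is impossible. Hence $C_N(x)$, which is normal
in $G$, is trivial. It follows that $x^N=xN$ and $G=NC_G(x)$. Likewise $y^N=yN$.
Therefore $C_G(x)$ contains a conjugate of $y$, a contradiction.
\end{proof}

\begin{cor}\label{cor:solvable}
Solvable groups are good. \qed
\end{cor}

\subsection{Conjugacy classes and subgroups}

\begin{lemma}\label{lem:quotient}
Let $\theta$ be isolated on $K$ and let $R$ be a solvable $\theta$-stable normal
subgroup. Then $\theta$ is isolated on $K/R$, and $K^\theta$ maps onto $(K/R)^\theta$.
\end{lemma}

\begin{proof}
We work in $K\rtimes\langle\theta\rangle$ and use Remark \ref{rem:good}. Let $k\in K$.
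If $\theta^k$ commutes with $\theta$ modulo $R$, then the two are conjugate in the
solvable group $\langle\theta,\theta^k\rangle R$, so they are congruent modulo $R$.
If $\theta$ fixes $kR$, then $\theta^k$ lies in the solvable group
$R\langle\theta\rangle$. Hence $\theta^k\in\theta^R$, that is, $k\in K^\theta R$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\theta$ permute cyclically the factors of $K=K_1\times\dots\times K_t$ and let
$\eta$ be the restriction of $\theta^t$ to $K_1$. Then $\theta$ is isolated on $K$ if and
only if $\eta$ is isolated on $K_1$ and $t$ is prime to $|K_1^\eta|$. If $\eta$ stabilizes a
Sylow $p$-subgroup of $K_1$, then $\theta$ stabilizes one of $K$.
\end{lemma}

\begin{proof}
The elements of $K^\theta$ are the products $c=c_1\theta(c_1)\cdots\theta^{t-1}(c_1)$ with
$c_1\in K_1^\eta$. Solving factor by factor, we see that $k^{-1}\theta(k)=c$ has a solution
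in $K$ exactly when $k_1^{-1}\eta(k_1)=c_1^t$ has one in $K_1$. So, if $\theta$ is isolated,
$c_1^t=1$ forces $c_1=1$. Then $t$ is prime to $|K_1^\eta|$, the $t$-th power map permutes
$K_1^\eta$, and $\eta$ is isolated. The converse follows from the same equivalence. For
the last claim, multiply the $t$ translates of the Sylow subgroup.
\end{proof}

\begin{theorem}\label{th:Z}
Let $r$ be a prime and let $\alpha$ be an isolated automorphism of $K$ of $r$-power order.
\begin{enumerate}
\item[(a)] If $K$ is an $r$-group, then $\alpha=1$.
\item[(b)] \emph{($Z^*_r$-theorem \cite{Gl,Ar,GR})} If $O_{r'}(K)=1$, then $\alpha=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=K\rtimes\langle\alpha\rangle$. (a) An element normalizing $C_G(\alpha)$ maps
$\alpha$ to a commuting conjugate, so $C_G(\alpha)$ is a self-normalizing subgroup of the
$r$-group $G$. Thus it equals $G$.

(b) The references prove that an isolated element of order $r$ in a group $G$ with
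$O_{r'}(G)=1$ is central. We recall how this extends to an isolated $r$-element $\alpha$.
Let $z\in\langle\alpha\rangle$ have order $r$. By the argument of (a), $\alpha$ is its only
conjugate in any $r$-subgroup containing it. If $z^g$ commutes with $z$, then Sylow's
theorem gives $c\in C_G(z)$ such that $z^{gc}$ commutes with $\alpha$. Applying it again in
$C_G(z^{gc})$, which contains $\alpha$ and $\alpha^{gc}$, we get $z^{gc}=z$, so $z^g=z$.
Thus $z$ is isolated, hence central. By Lemma \ref{lem:quotient} and induction on $|G|$,
$\alpha$ is central modulo $\langle z\rangle$. So its conjugates commute, and it is central.
\end{proof}

\section{Preliminaries on finite groups of Lie type}\label{sec:lie}

\subsection{Algebraic groups}\label{subsec:alg}
Our references are \cite{GLS,MT,St}. Let $\G$ be a simple algebraic group of adjoint
type over $\overline{\F}_p$. Its bijective endomorphisms generate a group $\Ac$ of abstract
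automorphisms. There is a homomorphism $\deg\colon\Ac\to\frac12\Z$ that takes the value
$1$ on the standard $p$-Frobenius map. Its kernel consists of the automorphisms of the
algebraic group, and the elements of positive degree are the Steinberg endomorphisms.
An element has non-integral degree exactly when it interchanges long and short roots
\cite[\S1.15]{GLS}.

If $\K$ is a connected reductive group with a Steinberg endomorphism $F$, let $L(\K,F)$
be the subgroup generated by the unipotent elements of $\K^F$. We need the following
facts, see \cite[\S\S2.2, 2.5]{GLS}.

\smallbreak\noindent$\diamond$ The center of $L(\K,F)$ is a $p'$-group. The quotient by it is
a direct product of groups of Lie type of adjoint type, one for each $F$-orbit of simple
factors of $\K$. We call them \emph{components}.

\smallbreak\noindent$\diamond$ A component has a unique minimal normal subgroup, and its
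index is a power of $p$. The solvable components are $\PSL_2(2)$, $\PSL_2(3)$,
$\PSU_3(2)$ and ${}^2B_2(2)$. Thus a component $K$ satisfies
\begin{equation}\label{eq:core}
O_{r'}(K)=1\quad\text{if $r$ divides $|K|$, unless $r=p$ and $K$ is solvable.}
\end{equation}

\noindent$\diamond$ We have $\K^F=L(\K,F)\T^F$ for every $F$-stable maximal torus $\T$. The
groups $\G^F$ and $L(\G,F)$ have the same prime divisors.

\smallbreak\noindent$\diamond$ Restriction identifies $\Aut L(\G,F)$ with
$C_{\Ac}(F)/\langle F\rangle$. It follows that a non-trivial algebraic automorphism of an
adjoint semisimple group $\K$ that commutes with $F$ acts non-trivially on $L(\K,F)$.

\subsection{Automorphisms}\label{subsec:aut}
Fix a Steinberg endomorphism $\sigma$ of $\G$ and set $L=L(\G,\sigma)$; we do not assume
that $L$ is simple. Fix $\theta\in\Aut L$ and a lift to $C_{\Ac}(\sigma)$, denoted by the
same letter. The group $A=\langle\sigma,\theta\rangle$ is abelian and $A/\langle\sigma\rangle$
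is finite cyclic. The elements of degree $0$ in $A$ embed in this quotient. Hence
\[
A=\langle F\rangle\times\langle\tau\rangle,
\]
where $F$ is a Steinberg endomorphism and $\tau$ is an algebraic automorphism of finite
order. Put $m=\deg\sigma/\deg F$, $\tau_u=\tau_p$ and $\tau_s=\tau_{p'}$. For a prime $r$,
the preimage in $A$ of $\langle\theta_{r'}\rangle\le\Aut L$ has $r$-power index and is of the form
\begin{equation}\label{eq:Ar}
A^{(r)}=\langle F_r\rangle\times\langle\tau_{r'}\rangle,\qquad \deg F_r=m_r\deg F.
\end{equation}
In particular, if $F_p$ has the least positive degree occurring in $\Ac$, then
\begin{equation}\label{eq:least}
p\nmid m,\qquad A=A^{(p)}\times\langle\tau_u\rangle,\qquad\text{and we may take }F=F_p.
\end{equation}

A \emph{section} of $\G$ is a connected reductive group, with its action of $A$, obtained
from $\G$ by repeating three operations: passing to an $A$-stable connected reductive
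subgroup, to the reductive quotient of an $A$-stable parabolic subgroup, or to the
adjoint quotient. By Lemma \ref{lem:quotient}, if $\theta$ is isolated on $L$, then it is
isolated on $L(\K,\sigma)$ for every section $\K$.

\subsection{Criteria for isolated automorphisms}
In this subsection $\theta$ is isolated on $L$. The first criterion expresses that the
class of $\theta$ cannot split in the extension of a torus by $\theta$.

\begin{lemma}\label{lem:torus}
Let $\K$ be an adjoint section and $\T$ an $A$-stable maximal torus of $\K$, with Weyl
group $W$. If $s\in\T$ acts on $\K$ as an element of $A$, then every $A$-fixed element of
$W$ fixes $s$.
\end{lemma}

\begin{proof}
Let $N$ be the normalizer of $\T$ in $L(\K,\sigma)$. By the Lang--Steinberg theorem and
\S\ref{subsec:alg}, $N/(N\cap\T)=W^\sigma$. By Lemma \ref{lem:quotient}, an $A$-fixed
$w\in W$ has a representative in $N^\theta$. This is fixed by $A$, so it commutes with $s$.
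\end{proof}

\begin{lemma}\label{lem:Z}
Let $r$ be a prime and $\K$ an adjoint section on which $\tau_{r'}$ acts trivially. Assume
that $r$ divides the order of every component of $L(\K,F_r)$ and, if $r=p$, that no
component is solvable. Then $A$ acts trivially on $L(\K,F_r)$, and $\tau$ acts trivially
on $\K$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ar}, $L(\K,F_r)$ is a $\theta$-stable subgroup of $L(\K,\sigma)$ on which $A$
acts through the $r$-group $A/A^{(r)}$. Apply \eqref{eq:core}, Theorem \ref{th:Z} (b) and
the last fact in \S\ref{subsec:alg}.
\end{proof}

\begin{prop}\label{prop:borel}
The automorphism $\theta$ stabilizes a Sylow $p$-subgroup of $L$. Equivalently, $A$
stabilizes a Borel subgroup of $\G$.
\end{prop}

\begin{proof}
The two claims are equivalent since the Sylow $p$-subgroups of $L$ correspond to the
$\sigma$-stable Borel subgroups. We argue by induction on $|L|$. By Lemmata
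\ref{lem:quotient} and \ref{lem:cycle}, $\theta$ stabilizes a Sylow $p$-subgroup of
$L(\K,\sigma)$ for every section $\K$ with $|L(\K,\sigma)|<|L|$.

If $\theta$ stabilizes a non-trivial $p$-subgroup of $L$, then $A$ stabilizes a proper
parabolic subgroup of $\G$, by the Borel--Tits theorem \cite{BT}. We conclude by applying
the induction hypothesis to its reductive quotient. So assume that
\begin{equation}\label{eq:aniso}
\text{$\theta$ stabilizes no non-trivial $p$-subgroup of $L$.}
\end{equation}

\emph{Step 1. Every $s\in\langle\theta\rangle\le\Aut L$ of prime order $r$ is induced by a
regular semisimple element of $\G$.}

The preimage of $\langle s\rangle$ in $A$ is either infinite cyclic, generated by a
Steinberg endomorphism $F'$, or the product of $\langle\sigma\rangle$ and a group of order
$r$. In the first case, induction applies to the $\theta$-stable proper subgroup
$L(\G,F')$, against \eqref{eq:aniso}. So $s$ is an algebraic automorphism of order $r$.
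Let $\K=C_{\G}(s)^\circ$. A non-trivial connected unipotent group has non-trivial
$\sigma$-fixed points, so $\K$ is reductive by \eqref{eq:aniso}. By induction and
\eqref{eq:aniso}, $L(\K,\sigma)=1$, that is, $\K$ is a torus.

Now $s$ stabilizes a Borel subgroup \cite[7.2]{St}, say with unipotent radical $\U$,
and $\U^s$ is finite. If $r=p$, then $s$ has infinitely many fixed points in the infinite
elementary abelian group of central elements of order dividing $p$ in $\U$. So $r\ne p$. If
$s$ is outer, then it permutes cyclically $r$ simple root subgroups of $\U/[\U,\U]$. It has
infinitely many fixed points there, and they lift to $\U$ because $r\neq p$. So $s$ is inner.

\smallbreak
\emph{Step 2. Conclusion.}

By \eqref{eq:aniso}, $\theta\ne1$. If its order is a power of a prime $r$, then Step 1
shows that $r\neq p$ and that $r$ divides $|\G^\sigma|$, hence $|L|$. This contradicts
\eqref{eq:core} and Theorem \ref{th:Z} (b). So there are
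$s_1,s_2\in\langle\theta\rangle$ of distinct prime orders $r_1,r_2$, which we view in $\G$.
The component group of $C_{\G}(s_i)$ is an $r_i$-group \cite[Proposition 14.20]{MT}. Hence
$s_2$ lies in the maximal torus $\T=C_{\G}(s_1)^\circ$, and $s_1s_2$ has trivial stabilizer in
the Weyl group $W$ of $\T$. As $\T$ is $A$-stable, Lemma \ref{lem:torus} gives $W^A=1$.

However, $A$ acts on the real span of the roots by positive multiples of isometries
normalizing $W$. These isometries form an abelian group $D$, and $W^A=C_W(D)$. Thus
$D\cap W=1$. Then $D$ embeds in the symmetry group of the Coxeter diagram, so its order
is $1$, $2$ or $3$, and it divides $|W|$. Hence $C_W(D)\neq1$, a contradiction.
\end{proof}

\section{Isolated automorphisms of finite simple groups}\label{sec:simple}

Until the end of \S\ref{subsec:cases} we keep the notation of \S\ref{subsec:aut}.

\subsection{Field automorphisms}
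Suppose that $\tau=1$. Then $\sigma=F^m$, and $\theta$ has order $m$ on $L$.

\begin{lemma}\label{lem:field}
If $\tau=1$, then $\theta$ is isolated on $L$ if and only if $m$ is prime to $|C_L(\theta)|$.
\end{lemma}

\begin{proof}
If $c=k^{-1}\theta(k)$ is fixed by $\theta$, then $c^m=c\,\theta(c)\cdots\theta^{m-1}(c)=1$.
So the condition is sufficient. Conversely, let $\theta$ be isolated and let $r$ be a prime
dividing $m$. The group $L(\G,F^{m_r})$ is not solvable, since $F^{m_r}$ does not have least
degree, and $F$ acts non-trivially on it. By Lemma \ref{lem:Z}, $r$ does not divide its
order. Hence $r$ does not divide $|\G^F|$, and $C_L(\theta)\le\G^F$.
\end{proof}

In this situation $m$ is odd, and prime to $3$ unless $L$ is a Suzuki group. So $\theta$
is a field automorphism in the usual sense.

\subsection{Levi quotients of rank one}
Let $\theta$ be isolated on $L$. By Proposition \ref{prop:borel} we may fix an $A$-stable Borel
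subgroup $\B$, so that $A$ permutes the simple roots. For an $A$-orbit $J$ of simple roots,
let $\G_J$ be the adjoint reductive quotient of the corresponding parabolic subgroup, and
let $\B_J$ be the image of $\B$. Then $\G_J$ is a section, and its type is $A_1^k$ with
$k\le3$, or $A_2$, $B_2$, $G_2$. In the last two cases $p=2$, respectively $p=3$, and $A$
interchanges long and short roots.

\begin{lemma}\label{lem:A1}
If $J$ has type $A_1^k$, then an element of $\langle\tau_s\rangle$ that fixes every root in
$J$ acts trivially on $\G_J$.
\end{lemma}

\begin{proof}
Suppose that it induces a non-trivial automorphism $s$ of $\G_J=\PGL_2^k$. Then $s$ is inner
and semisimple. It is non-trivial in each factor, since $A$ fixes $s$ and permutes the factors
transitively. So $\T=C_{\G_J}(s)^\circ$ is an $A$-stable maximal torus. Lemma \ref{lem:torus},
applied to $-1\in W$, gives $s^2=1$. In particular $p$ is odd.

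An element of odd order in $\langle\tau\rangle$ that fixes the roots in $J$ acts as an element
of $C_{\G_J}(s)$ of odd order, hence as an element of $\T$. By the preceding argument it acts
trivially. So $\tau_{2'}$ acts on $\G_J$ either trivially, or with order $3$ and permuting three
factors. Its fixed subgroup $\K$ is $\G_J$ or a diagonal copy of $\PGL_2$. In both cases $s$
acts non-trivially on $\K$, contradicting Lemma \ref{lem:Z} for $r=2$.
\end{proof}

\begin{lemma}\label{lem:B2}
If $J$ has type $B_2$ or $G_2$ and $\tau_s$ acts non-trivially on $\G_J$, then the type is $G_2$
and $\tau_s$ is an inner involution.
\end{lemma}

\begin{proof}
Here $\tau_s$ acts as a semisimple element $s\in\G_J$, and it suffices to show that $s^2=1$. If $s$
is regular, apply Lemma \ref{lem:torus} to $C_{\G_J}(s)^\circ$ and $-1\in W$. Otherwise the
$A$-stable group $C_{\G_J}(s)^\circ$ has a long and a short root. They span a sublattice of index
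at most $2$ in the root lattice, so again $s^2=1$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $J=\{\alpha,\alpha'\}$ have type $A_2$ and assume that $\tau_s$ acts non-trivially on $\G_J$.
Then $p=2$, $\deg F_2=1$, and $F_2$ interchanges $\alpha$ and $\alpha'$. Moreover, $\tau_s$ and
$\tau_u$ act on $\G_J$ as elements $s,u\in\B_J$ with $\alpha(s)\alpha'(s)=1$ and $u\neq1$.
\end{lemma}

\begin{proof}
Let $\Sb$ be the quotient of $\B_J$ by its unipotent radical.

\smallbreak
\emph{Step 1. The automorphism $\tau_s$ is inner on $\G_J$.}

Otherwise $p$ is odd, $\tau_2$ acts on $\Sb$ as the diagram symmetry, and $\tau_{2'}$ acts
trivially. The image of $\B_J\cap L(\G_J,\sigma)$ has index $1$ or $3$ in $\Sb^\sigma$, so it
contains the Sylow $2$-subgroup $S$ of $\Sb^{F_2}$. By Lemma \ref{lem:quotient} and
Theorem \ref{th:Z} (a), $A$ acts trivially on $S$. Let $q=p^{\deg F_2}$. If $F_2$ fixes $\alpha$,
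then $S$ contains the three involutions of $\Sb$, and $\tau_2$ interchanges two of them. If not,
$\Sb^{F_2}$ is cyclic of order $q^2-1$ and $\tau_2$ acts on it as the $q$-th power, which is not
trivial on $S$. Both cases are contradictory.

\smallbreak
\emph{Step 2. We have $\alpha(s)\alpha'(s)=1$, and $\tau_u$ is inner on $\G_J$.}

Since $A$ fixes $s\ne1$ and is transitive on $J$, both $\alpha(s)$ and $\alpha'(s)$ differ from $1$.
If $\alpha(s)\alpha'(s)\neq1$, then $s$ is regular and $C_{\G_J}(s)^\circ$ is an $A$-stable maximal
torus of $\B_J$. By Lemma \ref{lem:torus} the longest element of $W$ fixes $s$; but this means that
$\alpha(s)\alpha'(s)=1$. If $\tau_u$ is outer, then $p=2$ and $\alpha(s)=\alpha'(s)$, so $s^2=1$, which
is absurd. Therefore $\tau$ acts as an inner automorphism $su$, and $F$ interchanges $\alpha$ and
$\alpha'$. With $q=p^{\deg F}$ and $\Hb=C_{\G_J}(s)^\circ$ we have $\G_J^F=\PGU_3(q)$,
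$\Hb^F\simeq\GU_2(q)$ and $u\in\Hb$.

\smallbreak
\emph{Step 3. We have $u\ne1$, $p=2$ and $\deg F_2=1$.}

Suppose that $u=1$. Choose an $F$-stable maximal torus $\T$ of $\Hb$ with $|\T^F|=(q+1)^2$. It
contains $s$ and is $A$-stable. Since $F$ acts on its roots as the scalar $-q$, the group $A$ acts
trivially on $W$. By Lemma \ref{lem:torus}, $W$ fixes $s$, and in $\PGL_3$ this forces $s=1$. Hence
$u\neq1$.

By Lemma \ref{lem:Z} for $r=p$, the component of $L(\Hb,F_p)$ is solvable. So $p\le3$ and
$\deg F_p=1$, and \eqref{eq:least} holds. If $p=3$, then $L(\G_J,\sigma)=\G_J^\sigma$ contains
$\Hb^F\simeq\GU_2(3)$, and $\theta$ acts on this subgroup as $u^{\pm1}$. But $u$ is conjugate to
$u^{-1}$ in $\GU_2(3)$, so this action is not isolated. Thus $p=2$.
\end{proof}

\subsection{The remaining automorphisms of groups of Lie type}\label{subsec:cases}

\begin{prop}\label{prop:list}
Let $\theta$ be isolated on $L$ and $\tau\ne1$. Then \eqref{eq:least} holds and, with $F=F_p$, we are
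in one of the following cases.
\begin{enumerate}
\item[(i)] $\tau_s=1$ and $L(\G,F)$ is solvable.
\item[(ii)] $L(\G,F)=\PSU_3(2)$, and $\tau_u$ is an inner involution.
\item[(iii)] $L(\G,F)={}^2G_2(3)$, and $\tau$ is inner of order $6$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $F_p$ has least degree, so \eqref{eq:least} follows from the rest. If $\tau_s=1$, then
Lemma \ref{lem:Z} for $r=p$ and $\K=\G$ gives (i).

Let $\tau_s\neq1$. It stabilizes a maximal torus of $\B$ \cite[\S7]{St}. The group
$\Hb=C_{\G}(\tau_s)^\circ$ is reductive and contains all unipotent elements fixed by $\tau_s$. Thus
Lemma \ref{lem:Z}, applied to the adjoint quotient of $\Hb$, shows:
\begin{equation}\label{eq:solv}
\text{if $\tau_u\ne1$ is inner, then $L(\Hb,F_p)$ has a solvable component.}
\end{equation}
Note also that an inner element of $\langle\tau_s\rangle$ acting trivially on every $\G_J$ is trivial,
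since all simple roots take the value $1$ on it.

\smallbreak
\emph{Case 1. Some $J$ has type $A_2$.} Then $\G$ has type $A_{2n}$, and the other orbits have type
$A_1^2$. By Lemma \ref{lem:A1}, $\tau_s$ acts non-trivially on $\G_J$. By Lemmata \ref{lem:A2} and
\ref{lem:A1}, $p=2$, $\tau$ is inner, $\tau_u\neq1$, and $\tau_s$ is represented by a diagonal matrix
$\diag(1,\dots,1,\delta,1,\dots,1)$ with $\delta\neq1$. So $\Hb$ has semisimple type $A_{2n-1}$. Now
\eqref{eq:solv} forces $n=1$, and we obtain (ii).

\smallbreak
\emph{Case 2. Some $J$ has type $G_2$.} Then $\G=\G_J$ and $p=3$. By Lemma \ref{lem:B2}, $\tau_s$ is an
involution, so $\Hb$ has type $A_1\times A_1$. Lemma \ref{lem:Z} for $r=2$ shows that $\tau_u\ne1$. By
\eqref{eq:Ar}, $F_3$ has non-integral degree, like $F$; so it interchanges the two factors of $\Hb$.
The only component of $L(\Hb,F_3)$ is then $\PSL_2(3^{2\deg F_3})$. By \eqref{eq:solv},
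$\deg F_3=\frac12$, and we obtain (iii).

\smallbreak
\emph{Case 3. Every $J$ has type $A_1^k$ or $B_2$.} By Lemmata \ref{lem:A1} and \ref{lem:B2}, no
non-trivial power of $\tau_s$ is inner. So $\tau_s$ is outer, of order $d\in\{2,3\}$. If it fixes a simple
root, then it fixes the whole $A$-orbit of that root, and it is trivial on the root subgroup by
Lemma \ref{lem:A1}. Hence $\tau_s$ preserves a pinning. As $\G$ is not of type $A_{2n}$, the group $\Hb$
is simple of rank at least $2$. Furthermore $F_p$ has integral degree, so $L(\Hb,F_p)$ is not solvable.
The image of $\tau$ in the group of diagram symmetries has order $d\ne p$, so $\tau_u$ is inner. By
\eqref{eq:solv}, $\tau_u=1$. Thus $\tau$ has order $d$, contradicting Lemma \ref{lem:Z} for $r=d$ and
$\K=\G$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $L$ be simple, $\theta$ isolated on $L$ and $\tau\neq1$. Then $\theta$ is as in
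Theorem \ref{th:simple} (b).
\end{lemma}

\begin{proof}
We go through the cases of Proposition \ref{prop:list}; recall that $p\nmid m$.

In case (i), $A^{(p)}=\langle F\rangle$, so $\sigma=F^m$. Thus $\theta=g\varphi$, where $g$ generates
$\langle\tau\rangle$ and $\varphi$ generates the group of field automorphisms induced by $F$. If
$L(\G,F)$ is $\PSL_2(2)$ or ${}^2B_2(2)$, then $g$ is a non-trivial $2$-element of it, as in Table I. If it is
$\PSL_2(3)$, then $g$ has order $3$. Here $m$ is odd: otherwise $L$ contains $\G^F=\PGL_2(3)$, on which
$\theta$ acts as $g$, and $g$ is conjugate to $g^{-1}$ there. If $L(\G,F)=\PSU_3(2)$, then $g$ centralizes
its Sylow $2$-subgroup contained in $\B$, by Theorem \ref{th:Z} (a). In
$\Aut\PSU_3(2)\simeq\F_3^2\rtimes\GL_2(3)$ this quaternion group has centralizer of order $2$. So $g$ is an
inner involution, and we are in case (ii).

In case (iii), suppose that $m$ is even. Let $S$ be the $2$-torsion subgroup of the torus $\B/[\B,\B]$. The
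elements of $A^{(2)}$ have integral degree, so they act trivially on $S$. Hence $S$ is a subgroup of the image
of $\B\cap L$, and $A$ acts trivially on it by Lemma \ref{lem:quotient} and Theorem \ref{th:Z} (a). But $F$
interchanges the two simple roots, and with them two elements of $S$. So $m$ is odd. Replacing $F$ by
$F\tau_s$ if necessary, we have $\sigma=F^m$. Then $\theta=g\varphi$ with $g$ of order $6$ in
$\G^F={}^2G_2(3)$.

In case (ii), $m$ is odd, so $L=\PSU_3(q)$ with $q=2^m$, and $u=\theta_2$ is an involution of $L$. After
conjugation, $u=1+e_{13}$. The centralizer of $u$ in $\PGU_3(q)$ is $U\rtimes D$, where $U$ is a Sylow
$2$-subgroup and $D=\{\diag(1,\delta,1):\delta^{q+1}=1\}$. The degree of $\theta$ is prime to $m$, because $A$
contains an element of degree $1$. Hence $\theta_{2'}\in UD\varphi$, with $\varphi$ as in Table I. By the
Schur--Zassenhaus theorem we may assume that $\theta_{2'}\in D\varphi$.

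Finally, $\theta$ is isolated on the cyclic group $N_L(U)/U$ of order $(q^2-1)/3$. Its Sylow $3$-subgroup has
order $m_3$, and $\theta$ acts on this subgroup as the power $4^j$, an automorphism of $3$-power order. By
Theorem \ref{th:Z} (a), $m_3$ divides $4^j-1$. As $j$ is prime to $m$, we get $9\nmid m$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
The automorphisms $\theta=g\varphi$ in Table I are isolated.
\end{lemma}

\begin{proof}
In every row $u=\theta_p$ is a non-trivial element of $L$. As $L$ has rank one, $u$ lies in a unique Sylow
$p$-subgroup $U$, and distinct Sylow $p$-subgroups meet trivially. Let $B=N_L(U)$. We check two facts.

First, $\theta$ is isolated on the cyclic group $B/U$. It acts there as $\varphi$, and its fixed subgroup has order
$1,1,1,2,m_3$ in the five rows, respectively. This is a Hall subgroup, so it meets trivially the image of
$t\mapsto t^{-1}\varphi(t)$.

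Second, $C_B(\theta_{p'})$ centralizes $u$. In the first four rows this group is cyclic, of order $2,3,4,6$, and
contains $u$. In the last row it normalizes the group of fixed points of $\theta_{2'}$ on $Z(U)\simeq\F_q$, which is
$\langle u\rangle$.

Now let $k\in L$ be such that $\theta^k$ commutes with $\theta$. Then $u^k$ centralizes $u$, so it lies in $U$, and
$k\in B$. By the first fact, $\theta^k\theta^{-1}\in U$. Since $\theta^k$ and $\theta$ commute, they have the same
$p'$-part. Hence $k\in C_B(\theta_{p'})$, and $\theta^k=\theta$ by the second fact.
\end{proof}

\subsection{Alternating and sporadic groups}

\begin{lemma}\label{lem:alt}
An alternating group of degree $n\ge5$, $n\ne6$, has no isolated automorphism $\theta\neq1$.
\end{lemma}

\begin{proof}
View $\theta$ in the symmetric group. If its class there is a single orbit of the alternating group, then $\theta$ is
conjugate to $\theta^{-1}$. So $\theta^2=1$, against Theorem \ref{th:Z} (b). Otherwise the cycles of $\theta$ have
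distinct odd lengths, and the longest one has length at least $5$. Replacing it by the other generators of the group
it generates, we get at least four commuting conjugates of $\theta$, itself included. They form an orbit of a subgroup
of the symmetric group, so at least half of them are conjugate to $\theta$ by even permutations.
\end{proof}

\begin{lemma}\label{lem:sporadic}
Let $L$ be a sporadic group or the Tits group, $\theta$ an isolated automorphism of $L$, and
$H=\langle L,\theta\rangle\le\Aut L$. If all proper subgroups of $H$ are good, then $\theta=1$.
\end{lemma}

\begin{proof}
Let $n>1$ be the order of $\theta$. By Theorem \ref{th:Z} (b), $n$ is not a prime power. The generators of
$\langle\theta\rangle$ lie in distinct classes of $H$, and these are algebraically conjugate. By \cite{Atlas}, a family of
algebraically conjugate classes of $H$ has at most five members. Hence $n\in\{6,10,12\}$. All classes of elements of
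these orders in $H$ are of type D: see \cite[Theorem II]{AFGV} for $H=L$, and \cite{FV} for the classes outside $L$. So
there are $r,s\in\theta^H$ which are not conjugate in $\langle r,s\rangle$. This subgroup is proper, hence good, contrary to
Remark \ref{rem:good}.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:simple}}
By the classification, a non-abelian finite simple group is isomorphic to some $L(\G,\sigma)$, or is one of the groups in
Lemmata \ref{lem:alt} and \ref{lem:sporadic}. Here we regard the derived groups of $B_2(2)$, $G_2(2)$ and ${}^2G_2(3)$ as
$\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G$ be a group of least order that is not good, and let $x,y$ be isolated elements without commuting conjugates. By
Lemma \ref{lem:minimal}, $G$ has a normal subgroup $N\simeq L^t$ with $L$ non-abelian simple. If $L\simeq L(\G,\sigma)$, let
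$p$ be the characteristic of $\G$; otherwise let $p$ be any prime dividing $|L|$.

Consider an orbit of $\langle x\rangle$ on the simple factors of $N$, say of length $k$. By Lemma \ref{lem:cycle}, $x^k$ induces
an isolated automorphism $\theta$ on a factor in this orbit. Then $\theta$ stabilizes a Sylow $p$-subgroup of the factor. For
groups of Lie type this is Proposition \ref{prop:borel}. In the other cases $\theta=1$ by Lemmata \ref{lem:alt} and
\ref{lem:sporadic}; the latter applies because $\langle L,\theta\rangle$ is a subquotient of $G$.

By Lemma \ref{lem:cycle}, $x$ normalizes a Sylow $p$-subgroup $P$ of $N$. In the same way $y$ normalizes a conjugate of $P$.
So the proper subgroup $N_G(P)$ meets both $x^G$ and $y^G$, contradicting Lemma \ref{lem:minimal}. Thus every finite group is
good, and the second claim follows from Remark \ref{rem:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple}]
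The hypothesis of Lemma \ref{lem:sporadic} now always holds. The cases are settled as follows.

\smallbreak\noindent$\diamond$ Alternating groups, sporadic groups and the Tits group: Lemmata \ref{lem:alt} and \ref{lem:sporadic}.

\smallbreak\noindent$\diamond$ Groups of Lie type, $\tau=1$: Lemma \ref{lem:field}.

\smallbreak\noindent$\diamond$ Groups of Lie type, $\tau\ne1$: Lemmata \ref{lem:necessary} and \ref{lem:sufficient}.
\end{proof}

\section{Applications}

\subsection{Arbitrary finite groups}

\begin{cor}\label{cor:chief}
Let $N$ be a normal subgroup of $G$ and $x\in G$. The class $x^G$ is non-splitting if and only if the class of $xN$ in $G/N$ is
non-splitting, $C_G(x)$ maps onto $C_{G/N}(xN)$, and $x$ is isolated on $N$.
\end{cor}

\begin{proof}
By Theorem \ref{th:main}, the proof of Lemma \ref{lem:quotient} works for every normal subgroup, so the conditions are
necessary. Conversely, assume them and let $x^g$ commute with $x$. Then $x^g\in xN$, so $g\in C_G(x)N$ and $x^g\in x^N$. Hence
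$x^g=x$, and Theorem \ref{th:main} applies.
\end{proof}

For a minimal normal subgroup $N$ the last condition is explicit. If $N$ is abelian, it means that $N=C_N(x)\times[N,x]$.
Otherwise it is decided by Lemma \ref{lem:cycle} and Theorem \ref{th:simple}.

\subsection{Quandles}
A quandle $X$ is \emph{faithful} if $x\mapsto\phi_x$ is injective, and \emph{connected} if the group $G$ generated by the
$\phi_x$ is transitive on $X$. It is \emph{superfaithful}, respectively \emph{superconnected}, if all its subquandles are
faithful, respectively connected \cite{B1}.

\begin{cor}\label{cor:quandle}
For a finite quandle $X$, the following are equivalent: $X$ is superconnected; $X$ is superfaithful; $X$ has no subquandle with
two elements.
\end{cor}

\begin{proof}
The quandle with two elements is neither connected nor faithful. Suppose that $X$ does not contain it. If $\phi_x=\phi_y$, then
$\{x,y\}$ is a subquandle, so $X$ is faithful. If $\phi_x$ and $\phi_y$ commute, then $x\trid y=y$ and $y\trid x=x$ by faithfulness,
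so $x=y$. Thus the $\phi_x$ form a normal subset of $G$ in which no two distinct elements commute. By Theorem \ref{th:main} they
are all conjugate, so $X$ is connected. The same applies to every subquandle.
\end{proof}

By \cite{J}, see also \cite[\S3]{AG}, a finite simple quandle with more than two elements is of one of two kinds. It is either
$\F_q$ with $a\trid b=(1-\lambda)a+\lambda b$ for some $\lambda\neq0,1$, or the orbit under $L^t$ of an element
$1\ne x\in\Aut(L^t)$ that permutes the factors transitively, with $L$ non-abelian simple. Those of the first kind clearly have no
subquandle with two elements. Corollary \ref{cor:quandle} and Lemma \ref{lem:cycle} settle the others.

\begin{cor}
Let $\theta$ be the automorphism induced by $x^t$ on a factor $L$. The simple quandle attached to $x$ is superconnected if and only
if $t$ is prime to $|C_L(\theta)|$ and $\theta$ is trivial or is listed in Theorem \ref{th:simple}. \qed
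\end{cor}

\subsection{Hurwitz spaces}
Let $\Oc$ be a class that generates $G$, and let $\Hur_n$ be the space of marked, possibly disconnected, $G$-covers of the disc with
$n$ branch points and local monodromy in $\Oc$. Its components are the orbits of the braid group on $\Oc^n$. If $\Oc$ is
non-splitting, then \cite[Theorem 6.1]{EVW} provides constants $a,b$ and $d>0$ such that
\begin{equation}\label{eq:stable}
H_i(\Hur_n;\mathbb Q)\simeq H_i(\Hur_{n+d};\mathbb Q)\qquad\text{whenever }n>ai+b.
\end{equation}

\begin{cor}
There are constants for which \eqref{eq:stable} holds if and only if no two distinct elements of $\Oc$ commute.
\end{cor}

\begin{proof}
One implication follows from Theorem \ref{th:main}. If $x\neq y$ in $\Oc$ commute, then the $n+1$ tuples
$(x,\dots,x,y,\dots,y)\in\Oc^n$ lie in distinct braid orbits, so \eqref{eq:stable} fails for $i=0$.
\end{proof}

\end{document}
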